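# Deciding Compositional Bounds on Expected Runtimes and Sizes of Probabilistic Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In general, bounds on expected runtimes and sizes cannot be multiplied or substituted into each other. We prove that it is decidable whether a program has polynomial bounds for which these operations are sound, and that the optimal such bounds are computable. This holds for probabilistic integer programs with arbitrary control flow, non-determinism, lower-bound guards, and additive polynomial updates. In particular, it is decidable whether all moments of the runtime of an arbitrary VASS MDP are polynomial.

## 1 Introduction

Many complexity analyzers for integer programs are modular. They bound the runtime of one loop, derive bounds on the sizes of the variables, and insert these into the bound for the next loop [9]. Meyer, Hark, and Giesl [17] transferred this scheme to expected runtimes of probabilistic integer programs (PIPs). As they show, expected bounds must in general neither be multiplied nor be inserted into non-linear bounds. At these points their analysis uses worst-case bounds, which may be infinite for nested probabilistic loops. The difficulty is inherent, since finite expected runtime is not preserved by sequential composition [14].

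This raises two questions. Which programs have expected bounds that can be composed freely? And can the best such bounds be computed? For general programs these problems are undecidable, so one looks for an expressive class with a complete analysis. Without probabilities, vector addition systems with states (VASS) are such a class [3,16,22,24]. For their probabilistic version (VASS MDPs) in arbitrary dimension, the only complete result on expected runtimes that we are aware of concerns linear bounds for systems whose maximal end components form an acyclic graph [8].

We answer both questions for *cumulative* PIPs (Sect. 2). They include all VASS MDPs and also allow non-linear updates. Our main result (Thm. 5 in Sect. 3) is a decidable dichotomy. Either runtime and sizes satisfy freely composable bounds $n^{\alpha}$ with optimal, computable, rational exponents, or a polynomial-time continuation makes the expected runtime superpolynomial.

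The proof describes runs by finitely many real inequalities, which yield upper bounds (Sect. 4). The main difficulty is to show that these inequalities lose nothing. For this we prove a Harnack inequality for the supermartingales of the program (Sect. 5). Sect. 6 discusses related work and the limits of the result. The proofs are given in the appendix.

## 2 Cumulative Probabilistic Integer Programs

Inequalities, maxima, and absolute values of vectors are taken componentwise, and $\mathbf 1=(1,\dots,1)$.

**Definition 1 (Cumulative PIP).** A *cumulative PIP* has variables $x=(x_1,\dots,x_d)$, a finite set $\mathcal L$ of locations, an initial location $\ell_0$, and finitely many *general transitions*. A general transition $g$ has a start location $\ell_g$, a guard $x\ge\gamma_g$ with $\gamma_g\in\mathbb N^d$, and finitely many *transitions*. Each transition $t\in g$ has

1. a rational probability $p_t>0$, where $\sum_{t\in g}p_t=1$,
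2. a target location $\ell'_t$, and
3. an update $x:=x+q_t(x)+u_t$ with $q_t\in\mathbb N[x]^d$ and $u_t\in\mathbb Z^d$.

The PIP has *constant updates* if all $q_t$ are zero.

In each step, a history-dependent *scheduler* picks a general transition that starts in the current location and whose guard holds. Then one of its transitions is drawn and applied. The run terminates if no general transition is available. VASS MDPs are the PIPs with constant updates and guards $x\ge0$. On non-negative inputs, the leading example of [17] is also cumulative.

We always assume that $x_d$ is a *clock*: every transition increments it by one, $\gamma_{g,d}=0$ for all $g$, and $x_d$ occurs in no $q_t$. A clock can be added to any PIP.

**Example 2 (Cumulative PIP).** Our running example has the variables $x,y,z$. We omit the clock and the conditions $x,y,z\ge0$.

| | locations | guard | update |
|---|---|---|---|
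| $g_0$ | $\ell_0\to\ell_1$ | | $z:=z+x^3$ |
| $g_1$ | $\ell_1\to\ell_1$ | $x\ge1,\ z\ge1$ | $z:=z-1$, and $x:=x\pm1$ with probability $\frac12$ each |
| $g_2$ | $\ell_1\to\ell_2$ | | $y:=y+x^3$ |
| $g_3$ | $\ell_2\to\ell_2$ | $y\ge1$ | $y:=y-1$ |

## 3 Compositional Complexity Bounds

### 3.1 Runtime and Size Bounds

The *size* $S_i$ is the supremum of $x_i$ along a run, and $S=\max_iS_i$. So $S_d$ is the runtime plus the initial value of the clock. We write $\mathbb P_n$ and $\mathbb E_n$ for the suprema of probabilities and expected values over all schedulers and all initial values in $\{0,\dots,n\}^d$.

**Definition 3 (Compositional Bound).** A vector $\alpha\in\mathbb R^d$ is a *compositional bound* if every polynomial $f$ with non-negative coefficients satisfies
$$\mathbb E_n\big[f(S_1,\dots,S_d)\big]=O\big(f(n^{\alpha_1},\dots,n^{\alpha_d})\big).$$

Up to constant factors, a modular analysis may treat these bounds like worst-case bounds.

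**Example 4 (No Compositional Bound).** Consider a loop that doubles $x$ with probability $\frac13$ and otherwise stops. Its expected runtime is constant and the expected size of $x$ is linear. But a subsequent loop with $x^2$ iterations has infinite expected runtime, since $\sum_k(4/3)^k=\infty$.

### 3.2 Optimal Bounds

**Theorem 5 (Dichotomy).** *Every cumulative PIP satisfies exactly one of the following.*

**(A)** *There are rationals $\alpha_1,\dots,\alpha_d\ge1$ and constants $b,K,\varepsilon>0$ such that for all $i$,*
$$\mathbb P_n\big(S_i>\lambda^b n^{\alpha_i}\big)\le e^{-\lambda}\quad\text{for all } n\ge1,\ \lambda\ge2,$$
$$\mathbb P_n\big(S_i\ge\varepsilon n^{\alpha_i}\big)\ge n^{-K}\quad\text{for all large } n.$$

**(B)** *There are $K,\varepsilon>0$ with $\mathbb P_n\big(S\ge2^{\varepsilon\sqrt n}\big)\ge2^{-K\sqrt n}$ for all large $n$.*

*It is decidable in polynomial space which case holds (with exponents in updates written in unary). In case (A), the vector $\alpha$ is computable.*

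**Corollary 6 (Optimal Compositional Bounds).** *For a cumulative PIP $\mathcal P$, the following are equivalent to (A), and hence decidable.*

1. *$\mathcal P$ has a compositional bound.*
2. *For every $k$, $\mathbb E_n[S^k]$ is polynomially bounded in $n$.*
3. *$\mathcal P;\mathcal Q$ has polynomial expected runtime for every deterministic program $\mathcal Q$ whose runtime is polynomial in the values of $\mathcal P$'s variables, including the clock.*
4. *$\mathbb P_n(S>n^a)=n^{-\omega(1)}$ for some $a$.*

*In this case, $\alpha$ is the least compositional bound of $\mathcal P$.*

For constant updates, $S$ is linear in $n$ plus the runtime. So there, 2 and 4 are statements about the runtime alone.

**Example 7 (Optimal Bounds).** In Ex. 2, the walk makes at most $n^3+n$ steps. Started in $n$, it stays positive for $n^3$ steps and ends above $n^{3/2}$ with probability $\Theta(n^{-1/2})$. Together with Azuma's inequality, this yields the optimal exponents $\frac32$ for $x$, $3$ for $z$, and $\frac92$ for $y$ and the runtime. In a typical run, $x$ stays linear and the runtime is at most cubic. These typical values do not even bound the expected runtime, which is $\Omega(n^4)$.

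Polynomials can be computed weakly by nested counter loops [11]. This gives the following reduction.

**Lemma 8 (Constant Updates Suffice).** *If Thm. 5 holds for PIPs with constant updates, then it holds for all cumulative PIPs.*

In Sect. 4 and 5, all updates are constant.

## 4 Computing Upper Bounds

### 4.1 Profiles

A *component* $C\subseteq\mathcal L$ is a strongly connected component of the control-flow graph that is reachable from $\ell_0$. It has two kinds of *moves*, each of which is a set of *edges*.

- Every general transition whose start and targets all lie in $C$ is a *proper move*. Its edges are its transitions.
- Every transition inside $C$ yields a *forced move*. It consists of one new edge with the same start, target, and update, and with probability $1$.

Forced moves stand for lucky outcomes and may only be used rarely. An edge $e$ has start $\ell_e$, target $\ell'_e$, update $u_e$, and probability $p_e$. For a function $h$ on $C$ and a move $g$, let
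$$h[e]=h(\ell'_e)-h(\ell_e),\qquad h[g]=\sum_{e\in g}p_e\,h[e].$$

We describe a run in $C$ by edge counts $c_e$ and a vector $B\in\mathbb R^d$ of sizes. Let $m_g=\sum_{e\in g}c_e$, let $m_e=m_g$ for $e\in g$, and let $\Delta=\sum_ec_eu_e$. We test $(c,B)$ against all candidates for linear ranking functions
$$r(\ell,x)=h(\ell)+a(\ell)\cdot x,\qquad h:C\to\mathbb R,\quad a:C\to\mathbb R^d.$$
With $|v|_B=\sum_i|v_i|B_i$, put
$$\|r\|=\max_{\ell}\big(|h(\ell)|+|a(\ell)|_B\big),\qquad \delta_e(r)=h[e]+a(\ell_e)\cdot u_e,$$
$$J(a)=\sum_em_e\,|a[e]|_B,\qquad D(r)=\sum_gm_g\Big|\sum_{e\in g}p_e\,\delta_e(r)\Big|.$$
So $J$ measures the total change of the coefficients of $r$, and $D$ measures its total drift.

**Definition 9 (Profile).** A pair $(c,B)$ of real vectors with all $c_e\ge1$ is a *profile* of $C$ with *credit* $N\ge\mathbf 1$ and *slack* $\lambda\ge1$ if:

- **(P1)** $c$ is a circulation, $|c_e-p_em_e|\le\lambda\sqrt{m_e}$ for all $e$, and $m_g\le\lambda$ for all forced $g$.
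- **(P2)** $N\le B\le\lambda N+\Delta$ and $|\Delta|\le\lambda B$.
- **(P3)** $\big|\sum_ec_e\,(a(\ell_e)-a(\ell))\cdot u_e\big|\le\lambda J(a)$ for all $a$ and all $\ell\in C$.
- **(P4)** $\sum_em_e\,\delta_e(r)^2\le\lambda\|r\|\big(\|r\|+J(a)+D(r)\big)$ for all $r$.

Condition (P1) permits square-root deviations from the expected counts. By (P2), sizes far above the credit must be produced by the run itself. By (P3), effects in different locations can only cancel if the run switches between them often enough. Finally, (P4) limits the variance that fits into a box of size $B$.

**Example 10 (Profile).** Consider $C=\{\ell_1\}$ in Ex. 2, with credit $n$ for $x$ and $n^3$ for $z$. Up to forced moves, $m=n^3$ executions of $g_1$ with $(m+\sqrt m)/2$ increments give a profile with constant slack and $B_x=\sqrt m$. For $r=x$, (P4) requires $m=O(B_x^2)$. If $z$ is deleted from the program, the same choice gives a profile with credit $\mathbf 1$ for every large $m$.

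### 4.2 Inferring Upper Bounds from Profiles

As in a modular analysis, the sizes obtained for one component are the credit for the next.

**Definition 11 (Bounded Component, Chain).** A component is *bounded* if for every $\lambda$, its profiles with credit $\mathbf 1$ and slack $\lambda$ form a bounded set.

A *route* is a sequence $C_1,\dots,C_\nu$ of distinct components with $\ell_0\in C_1$ and a transition from each $C_k$ to $C_{k+1}$. A *chain* for a real $n\ge1$ with slack $\lambda$ consists of profiles $(c^{(k)},B^{(k)})$ of the $C_k$ with slack $\lambda$ and credit $B^{(k-1)}$, where $B^{(0)}=n\mathbf 1$.

**Lemma 12 (Maximal Chains).** *Let all components be bounded. For every route there are $\lambda^*$, $b$, and a semialgebraic family of chains $\chi^*(n)$ with slack $\lambda^*$ such that every chain for $n$ with slack $\lambda\ge\lambda^*$ is coordinatewise at most $O(\lambda^b)\,\chi^*(n)$. Each coordinate of $\chi^*(n)$ is $\Theta(n^q)$ for a computable rational $q$.*

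We define $\alpha_i$ as the exponent of the last size $B_i^{(\nu)}$ in $\chi^*(n)$, maximized over all routes. By (P2), $\alpha_i\ge1$.

**Theorem 13 (Upper Bounds).** *If all components are bounded, then the first inequality of (A) holds.*

## 5 Computing Lower Bounds

It remains to show that profiles can be realized with polynomially small probability.

**Definition 14 (Monotone Supermartingale).** A Borel function $V:\mathcal L\times\mathbb R^d\to[0,1]$ is a *monotone supermartingale* if it is weakly increasing in $x$, and all general transitions $g$ and all $x\ge\gamma_g$ satisfy
$$V(\ell_g,x)\ge\sum_{t\in g}p_t\,V(\ell'_t,x+u_t).$$

The relevant example is $V_{i,y}(\ell,x)$, the supremum over all schedulers of the probability that $S_i\ge y$ when starting in $(\ell,\lfloor x\rfloor)$. It is monotone because a scheduler can be imitated from larger values. It satisfies the inequality because a scheduler may pick $g$ first and continue almost optimally.

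**Theorem 15 (Realizing Profiles).** *Let $(c(s),B(s))_{s\ge1}$ be a semialgebraic family of profiles of $C$ with fixed slack and semialgebraic credit $N(s)$. Put $\hat N_i(s)=N_i(s)$ if $N_i(s)\to\infty$, and $\hat N_i(s)=\log^2s$ otherwise. Then there is a $K$ such that for all large $s$, all $\ell,\ell'\in C$, and all monotone supermartingales $V$,*
$$V\big(\ell,K\hat N(s)\big)\ \ge\ s^{-K}\,V\big(\ell',B(s)\big).$$

The proof shows that passing from scale $s$ to scale $2s$ costs only a constant factor in probability. To this end, we smooth $\log V$ at one scale after the other. The profile conditions then control the error terms in its Taylor expansion.

**Theorem 16 (Lower Bounds).** *If all components are bounded, then the second inequality of (A) holds. Otherwise, (B) holds.*

So the decision procedure checks each component separately for boundedness, which is a first-order sentence over the reals. If all components pass, Lemma 12 yields the optimal exponents.

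## 6 Related Work, Limits, and Conclusion

*Related Work.* The analyses of expected runtimes in [5,17,19] and of higher moments in [15,23] handle more general guards and updates than we do. They are sound but incomplete, which is unavoidable for general programs [13].

For non-probabilistic VASS, Leroux [16] showed that polynomial runtime is decidable. Zuleger [24] computed the exact degree for strongly connected VASS, and Ajdarów and Kučera [3] treated the general case. Condition (P3) is modeled on Zuleger's layered constraints.

Brázdil et al. [8] decide linear expected runtime for VASS MDPs whose maximal end components form an acyclic graph. They also show that in general, this property cannot be decided by inspecting end components separately. Thm. 5 covers all degrees and all control-flow graphs, and its criterion is local to strongly connected components.

Ajdarów and Kučera [4] introduced *asymptotic estimates*, which hold with probability tending to one. Ajdarów determined them for strongly connected VASS MDPs in the polynomial case [1], and recently proved a dichotomy for all VASS MDPs [2]. Condition (P4) plays the role of the quadratic bounds for zero-drift behavior in these papers. Their algorithms run in polynomial time, but asymptotic estimates do not bound expected values and differ from our exponents (Ex. 7). For instance, the symmetric random walk has a quadratic estimate and infinite expected runtime.

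The idea of estimating the logarithm of a supersolution comes from Moser's proof of the Harnack inequality [18].

*Limits.* We do not decide whether the first moment alone is polynomial. A program in case (B) may still have polynomial expected runtime, as in Ex. 4. Moreover, the restriction on updates cannot simply be dropped. This is a consequence of a theorem by Blondel and Tsitsiklis [6].

**Theorem 17 (Resets).** *If updates $x_i:=0$ are also allowed, then the existence of a compositional bound is undecidable, even without probabilistic branching.*

*Conclusion.* For cumulative PIPs, one can decide whether expected runtime and size bounds can be composed freely, and one can compute the best such bounds. We have not implemented the procedure. It remains open whether boundedness of a component can be decided in polynomial time.

# Appendix

We write $X\lesssim Y$ or $X=O(Y)$ if the implied constant depends only on the PIP and on objects that were declared fixed. The number $U$ bounds the absolute values of the entries of all $u_t$.

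## A Preliminaries from Real Algebraic Geometry and Probability Theory

We use the following standard facts [7,10].

- Sets that are first-order definable over $(\mathbb R,+,\cdot,<)$ are semialgebraic.
- A semialgebraic family of non-empty sets has a semialgebraic selection.
- Every semialgebraic function $F$ satisfies $P(y,F(y))=0$ for some polynomial $P\ne0$.
- Every semialgebraic $F:[1,\infty)\to[1,\infty)$ satisfies $F(s)\sim\kappa s^q$ for some $\kappa>0$ and some rational $q\ge0$.
- First-order sentences with rational coefficients are decidable. For a fixed number of quantifier blocks, polynomial space suffices [20].

The next lemma is the mixture bound of Robbins and Siegmund [21].

**Lemma 18 (Martingale Bound).** *Let $M_t=\sum_{k\le t}\xi_k$ be a martingale with $|\xi_k|\le b_k$, where $b_k$ is predictable. Let $v>0$ and $Q_t=v+\sum_{k\le t}b_k^2$. With probability at least $1-e^{-\lambda}$, we have $M_t^2\le Q_t\,(2\lambda+\log(Q_t/v))$ for all $t$.*

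*Proof.* By Hoeffding's lemma, $\exp(\theta M_t-\theta^2(Q_t-v)/2)$ is a supermartingale for every $\theta$. Averaging over a centered normal $\theta$ with variance $1/v$ gives the supermartingale $\sqrt{v/Q_t}\,\exp(M_t^2/(2Q_t))$, which starts at $1$. The maximal inequality yields the claim. ∎

## B Proofs

### B.1 Proofs for Sect. 3

**Proof of Thm. 5** (from Lemmas 8 and 12 and Thm. 13 and 16). Taking $\lambda=n$ shows that (A) excludes (B). For constant updates, (A) holds if all components are bounded and (B) holds otherwise. The exponents are computable by Lemma 12.

Boundedness says that for all $\lambda$ there is an $M$ such that all profiles with credit $\mathbf 1$ and slack $\lambda$ satisfy $\sum_ec_e\le M$. Being a profile is expressed by a universal formula of polynomial length, using auxiliary variables for roots, maxima, and absolute values. So the sentence has a fixed number of quantifier blocks and can be decided in polynomial space. Lemma 8 extends the result to all cumulative PIPs. ∎

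**Proof of Cor. 6.** Assume (A). Integrating the tail bound gives $\mathbb E_n[S_i^k]=O(n^{k\alpha_i})$ for each $k$. By Hölder's inequality, $\alpha$ is a compositional bound. Taking $\lambda=n$ gives 4. If $\alpha'$ is any compositional bound, then $\varepsilon^kn^{k\alpha_i-K}=O(n^{k\alpha'_i})$ for each $k$, so $\alpha'\ge\alpha$.

Clearly 1 implies 2, and 2 implies 3. A step lowers a variable by at most $U$, so the final values $x$ satisfy $S\lesssim\sum_i|x_i|$. Programs $\mathcal Q$ that run for $(\sum_i|x_i|)^k$ steps therefore show that 3 implies 2.

Now assume (B). Then 2 fails for $k>K/\varepsilon$. Given $a\ge 0$, apply (B) to $n'=\lceil((a+1)\log_2n/\varepsilon)^2\rceil\le n$. This gives $\mathbb P_n(S>n^a)\ge n^{-O(1)}$, so 4 fails. ∎

**Proof of Lemma 8.** Move the constant terms of $q_t$ into $u_t$, and let $k_0\ge1$ bound all degrees. We construct a PIP $\mathcal P'$ of polynomial size with constant updates. It has variables $x_{ik},x'_{ik},y_i$ for $i\le d$, $k\le k_0$, and a new clock. For a general transition $g$, it tests $x_{i1}\ge\gamma_{g,i}$ for all $i$, draws $t\in g$, and runs the following non-probabilistic gadget. Decrements in loops are guarded, and every loop may be left at any time.

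1. For each monomial $\kappa x_{i_1}\cdots x_{i_k}$ of $q_{t,i}$, there is a nest of $k$ loops. An iteration of the $j$-th loop moves one unit from $x_{i_jj}$ to $x'_{i_jj}$. It then runs the next loop or, if $j=k$, adds $\kappa$ to $y_i$. The $j$-th loop is followed by a loop that moves units back.
2. For each $i$, a loop decrements $y_i$ and increments all $x_{ik}$.
3. The constant $u_{t,i}$ is added to all $x_{ik}$.

Start $\mathcal P'$ with $x_{ik}=x_i$ and all other variables zero, and run every loop to completion. This simulates $\mathcal P$ exactly, so the size of $x_{i1}$ is at least $S_i$.

Conversely, couple any run of $\mathcal P'$ from values at most $n$ with the run of $\mathcal P$ from $3n\mathbf 1$ that takes the same transitions. Between gadgets, we have $x'_{ik},y_i\ge0$ and
$$x_{ik}+x'_{ik}+y_i\le x_i .$$
Indeed, Phase 1 preserves $x_{ik}+x'_{ik}$. So each pass through the $j$-th loop has at most $x_{i_j}$ iterations, and $y_i$ grows by at most $q_{t,i}(x)$. Hence the guards of $\mathcal P$ hold, and the size of $x_{i1}$ is at most $S_i+U$. Each gadget takes a number of steps polynomial in $S$, and there are at most $S_d$ gadgets. So all sizes of $\mathcal P'$ are polynomial in $S$.

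Thus (A) for $\mathcal P'$ implies (A) for $\mathcal P$, with the exponents of the $x_{i1}$, and (B) for $\mathcal P'$ implies (B) for $\mathcal P$. ∎

### B.2 Proofs for Sect. 4

The following observations are immediate from Def. 9.

- A profile remains a profile if the slack is increased.
- A profile with credit $N$ and slack $\lambda$ is also one with credit $\mathbf 1$ and slack $\lambda\max_iN_i$.
- If $(c,B)$ and $(c',B')$ have slack $\lambda$ and credits $N$ and $N'$, then their *join* $(c+c',\max(B,B'))$ has slack $2\lambda$ and credit $\max(N,N')$.

Moreover, $|a(\ell)-a(\ell')|_B\le J(a)$ for all $\ell,\ell'\in C$, since $C$ is connected and all $m_e\ge1$. Hence a fixed circulation with all $c_e\ge1$, together with $B=N$, is a profile for every credit $N$, with a slack $\lambda_0$ independent of $N$.

**Proof of Lemma 12.** Fix a coordinate of chains. For $\lambda\ge\lambda_0$, let $F(n,\lambda)\ge1$ be its supremum over all chains for $n$ with slack $\lambda$. By the second observation and induction along the route, $F$ is bounded on bounded sets. It is semialgebraic and weakly increasing in $\lambda$.

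Let $q(\lambda)$ be the growth exponent of $F(\cdot,\lambda)$, and let $P(n,\lambda,F(n,\lambda))=0$ with $P\neq0$. For all but finitely many $\lambda$, the polynomial $P(\cdot,\lambda,\cdot)$ is non-zero, and two of its monomials must have equal growth. Then $q(\lambda)$ is a quotient of integers bounded by $\deg P$. So $q(\lambda)$ takes finitely many values. Being weakly increasing, it equals a constant $q$ for all $\lambda\ge\lambda_1$, for some $\lambda_1$.

The function $\lambda\mapsto\sup_nF(n,\lambda)/n^q$ is finite, weakly increasing, and semialgebraic. Hence $F(n,\lambda)\lesssim\lambda^bn^q$ for some $b$. Select semialgebraically a chain with slack $\lambda_1$ whose coordinate is at least $F(n,\lambda_1)/2\gtrsim n^q$. Let $\chi^*(n)$ be the join of these chains over all coordinates.

Finally, $q$ is the only rational such that $F(\cdot,\lambda)/n^q$ is bounded for every $\lambda\ge\lambda_0$ and bounded away from zero for some $\lambda$. For each candidate this is a first-order sentence, so $q$ can be found by enumeration. ∎

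Next we turn paths into profiles. Let $(c^*,B^*)$ be a profile of $C$ with fixed slack $\lambda^*$ and credit $N^*\le N$. Consider a finite path in $C$ whose values are at least $-U\mathbf 1$ and initially at most $N+U\mathbf 1$. We regard a step as a proper edge if its general transition is a proper move, and as a forced edge otherwise. Let $B$ be the maximum of $N$, $B^*$, and all values on the path. Let $\hat m_g$ be $m_g^*$ plus the number of $g$-steps.

For $\lambda\ge1$, call the path *$\lambda$-typical* if it has at most $\lambda$ forced steps and the following holds for every prefix, every proper edge $e\in g$, and every $f\in\{1,x_1/B_1,\dots,x_d/B_d\}$:
$$\Big|\sum_{g\text{-steps of the prefix}}\big(\mathbb 1[e\text{ is taken}]-p_e\big)f(x)\Big|\le\lambda\sqrt{\hat m_g}.\tag{1}$$
Here $x$ is the value before the step.

**Lemma 19 (Typical Paths).** *For a $\lambda$-typical path, there is a profile $(c,B)$ with credit $N$, slack $O(\lambda^2)$, and $m_g\ge\hat m_g$ for all $g$.*

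*Proof.* Take the whole path and, for each $i$, a prefix that ends where $x_i$ is maximal. Close each of these $d+1$ walks by at most $|C|$ forced edges. All values on the closed walks satisfy $|x|\lesssim B$. Let $c^\circ$ be their total edge counts and $c=c^*+c^\circ$. Then $m_g\ge\hat m_g$.

*(P1)* holds with slack $O(\lambda)$, by (1) for $f=1$.

*(P2).* Each closed walk changes $x_i$ by at least $-O(N_i)$, and the $i$-th one changes it by at least $\max x_i-O(N_i)$. Also $\Delta^*\ge B^*-\lambda^*N$. Adding up gives $\Delta\ge B-O(N)$. Clearly $|\Delta|\lesssim B$.

For the other two conditions, note that a step from $(\ell_e,x)$ to $(\ell'_e,x')$ satisfies
$$r(\ell'_e,x')-r(\ell_e,x)=\delta_e(r)+a[e]\cdot x'.\tag{2}$$

*(P3).* Apply (2) to the function with $h=0$ and linear part $a-a(\ell)$. Its values on the walks are $O(J(a))$. Summing over all steps gives $\big|\sum_ec_e^\circ(a(\ell_e)-a(\ell))\cdot u_e\big|\lesssim J(a)$. Now add (P3) for $c^*$.

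*(P4).* Write $\delta_e=\delta_e(r)$ and $Q=\sum_em_e\delta_e^2$. By (2), a step changes $r^2$ by $2r(\ell_e,x)\delta_e+\delta_e^2+O(\|r\|\,|a[e]|_B)$. Summing over the walks gives
$$\sum_ec_e^\circ\delta_e^2\lesssim\|r\|^2+\|r\|J(a)+\Big|\sum_{\text{steps}}r(\ell_e,x)\,\delta_e\Big|.$$
For $e\in g$, (1) yields
$$\sum_{e\text{-steps}}r(\ell_e,x)=p_e\sum_{g\text{-steps}}r(\ell_e,x)+O(\lambda\sqrt{m_g}\,\|r\|),$$
and for forced moves this holds trivially. The sum on the right is $O(m_g\|r\|)$ and is the same for all $e\in g$. So $\big|\sum_{\text{steps}}r\delta_e\big|\lesssim\|r\|D(r)+\lambda\|r\|\sqrt Q$.

By (P1), $m_e\lesssim c_e+\lambda^2$. Using $|\delta_e|\lesssim\|r\|$ and (P4) for $c^*$, we get
$$Q\lesssim\|r\|\big(\lambda^2\|r\|+J(a)+D(r)\big)+\lambda\|r\|\sqrt Q .$$
Solving for $Q$ proves (P4) with slack $O(\lambda^2)$. ∎

**Proof of Thm. 13.** Consider any $n$, any scheduler, and any initial values at most $n$. A general transition with start in $C$ and some target outside leaves $C$ forever with probability at least $\min_tp_t$. So with probability $1-O(e^{-\lambda})$, the run has $O(\lambda)$ forced steps.

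For every route, every profile $(c^*,B^*)$ in its chain $\chi^*(n)$, and every proper edge $e\in g$ of that component, apply Lemma 18 to

- $\sum_{g\text{-steps}}(\mathbb 1[e\text{ is taken}]-p_e)$ with $v=m^*_g$, and
- $\sum_{g\text{-steps}}(\mathbb 1[e\text{ is taken}]-p_e)\,x_i$ with $v=m_g^*(B_i^*)^2$, for each $i$.

Here $b_k$ is $1$ resp. $|x_i|$ in $g$-steps and $0$ in all other steps. With probability $1-O(e^{-\lambda})$, all these bounds hold. Assume this from now on.

Take a finite prefix of the run and the route that it follows. Define $B^{(k)}$ and $\hat m_g$ component by component as before Lemma 19, using $\chi^*(n)$ and the credits $B^{(k-1)}$. Let $\zeta\ge1$ be the largest of the ratios $\hat m_g/m_g^*$ and $B_i/B_i^*$ along the route.

By Lemma 18, the part of the prefix in each component is $O(\lambda+\log\zeta)$-typical. Lemma 19 gives a chain for $n$ with slack $O((\lambda+\log\zeta)^2)$. By Lemma 12, $\zeta\lesssim(\lambda+\log\zeta)^{2b}$, and hence $\zeta\lesssim\lambda^{2b}$.

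So $x_i\lesssim\lambda^{2b}n^{\alpha_i}$ on every finite prefix. Shifting $\lambda$ by a constant and enlarging $b$ proves the theorem. ∎

### B.3 Proofs for Sect. 5

Fix a family as in Thm. 15, with slack $\lambda$. Let $I=\{i\mid B_i(s)/N_i(s)\to\infty\}$. Choose $s_0$ such that for all $s\ge s_0$:

- each coordinate of $N$, $c$, and $B$ is within a factor $2$ of its asymptotic form $\kappa s^q$,
- the order of the numbers $m_g(s)$ does not change, and
- $\Delta_i(s)\ge B_i(s)/2$ for all $i\in I$, which is possible by (P2).

We first change coordinates. Go through the moves by decreasing $m_g$, and call $g$ *basic* if the linear form $h\mapsto h[g]$ is not in the span of the earlier ones. Then for all $s\ge s_0$,
$$\sum_gm_g|h[g]|\lesssim\sum_{g\text{ basic}}m_g|h[g]|.\tag{3}$$
By linear independence, there is a $\pi:C\to\mathbb R^d$ with $\pi[g]=-\sum_{e\in g}p_eu_e$ for all basic $g$. Put
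$$\tilde u_e=u_e+\pi[e],\qquad\mu_g=\sum_{e\in g}p_e\tilde u_e .$$
So $\mu_g=0$ for basic $g$. For $a:C\to\mathbb R^d$, let $\|a\|=\max_\ell|a(\ell)|_B$, and define the norm
$$\Phi(a)=\|a\|+J(a)+\sum_gm_g\,|a(\ell_g)\cdot\mu_g|.$$

**Lemma 20 (Estimates for Profiles).** *The following hold uniformly for $s\ge s_0$.*

*(a) $\big|\sum_ec_e\,a(\ell_e)\cdot\tilde u_e-a(\ell)\cdot\Delta\big|\lesssim J(a)$ for all $a$ and $\ell$.*

*(b) $\sum_em_e|h[e]|\lesssim\sum_gm_g|h[g]|$ for all $h:C\to\mathbb R$.*

*(c) Let $H(\ell)$, $\ell\in C$, be symmetric $d\times d$ matrices with columns $H_i(\ell)$. Then for all $e$,*
$$m_e\,|\tilde u_e^{\top}H(\ell_e)\tilde u_e|\lesssim\sum_i\Phi(B_iH_i).$$

*Proof.* (a) Let $r$ have linear part $a$ and $h(\ell)=a(\ell)\cdot\pi(\ell)$. Then $\|r\|\lesssim\|a\|$ and
$$\delta_e(r)=a(\ell_e)\cdot\tilde u_e+a[e]\cdot\pi(\ell'_e)=a(\ell_e)\cdot\tilde u_e+O(|a[e]|_B).\tag{4}$$
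As $c$ is a circulation, $\sum_ec_e\delta_e(r)=\sum_ec_e\,a(\ell_e)\cdot u_e$. So (a) follows from (P3).

(b) Denote the left side by $P$ and the right side by $G$. For a move $g'$, let $\varphi=|h-h(\ell_{g'})|$. By the triangle inequality, $\varphi[g]\ge-|h[g]|$ for all $g$, while $\varphi[g']=\sum_{e\in g'}p_e|h[e]|$. Since $\sum_ec_e\varphi[e]=0$, (P1) gives $\sum_gm_g\varphi[g]\le\lambda\sum_e\sqrt{m_e}\,|h[e]|$. Hence
$$m_{g'}\sum_{e\in g'}p_e|h[e]|\le G+\lambda\sum_e\sqrt{m_e}\,|h[e]|.$$
Every edge is parallel to a forced move of weight at least $1$, so $\sum_e|h[e]|\lesssim G$. Summing over $g'$ and applying Cauchy–Schwarz gives $P\lesssim G+\sqrt{PG}$. Thus $P\lesssim G$.

(c) By (4), (P4), and $\sum_em_e|a[e]|_B^2\le2\|a\|J(a)$, we have
$$m_e\,(a(\ell_e)\cdot\tilde u_e)^2\lesssim\|a\|\,\Phi(a).$$
Apply this after retracting each $a(\ell)$ radially onto the $|\cdot|_B$-ball of radius $|a(\ell_e)|_B$. The retraction fixes $a(\ell_e)$, is $2$-Lipschitz, and scales each $a(\ell)$ by a factor in $[0,1]$. So it at most doubles $\Phi$, and we obtain
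$$m_e\,(a(\ell_e)\cdot\tilde u_e)^2\lesssim|a(\ell_e)|_B\,\Phi(a).\tag{5}$$

Let $\mathbf B=\operatorname{diag}(B)$, and write $\mathbf BH(\ell_e)\mathbf B=\sum_k\vartheta_kv_kv_k^\top$ with orthonormal $v_k$. Put $a_k(\ell)=H(\ell)\mathbf Bv_k$. Then $a_k(\ell_e)=\vartheta_k\mathbf B^{-1}v_k$, so $|a_k(\ell_e)|_B\lesssim|\vartheta_k|$. By (5),
$$m_e\,|\vartheta_k|\,(v_k\cdot\mathbf B^{-1}\tilde u_e)^2\lesssim\Phi(a_k)\le\sum_i\Phi(B_iH_i).$$
Since $\tilde u_e^\top H(\ell_e)\tilde u_e=\sum_k\vartheta_k(v_k\cdot\mathbf B^{-1}\tilde u_e)^2$, the claim follows. ∎

From now on, a superscript $j$ denotes the value at $s=2^js_0$. Thus $m_g^j\lesssim m_g^{j-1}$ and $B^j\lesssim B^{j-1}$.

Fix a vector $\gamma\ge0$ with $\gamma\ge\gamma_g+\pi(\ell_g)$ for all general transitions $g$ starting in $C$. Let $\kappa_g=0$ for proper moves, and $\kappa_g=\log(1/p_t)$ for the forced move of a transition $t$. For $W:C\times\mathbb R^d\to\mathbb R$, put
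$$Z_eW(x)=W(\ell'_e,x+\tilde u_e)-W(\ell_e,x).$$

Fix a smooth probability density on $\mathbb R^d$ supported in $[-1,1]^d$. For a parameter $R\ge1$, let $\rho_j$ be its rescaling to the box $[-RB^j,RB^j]$. Define
$$W_j=W*\rho_0*\dots*\rho_j,\qquad w_j=2R\sum_{k\le j}B^k,\qquad O_j=\{x\mid x\ge\gamma+w_j\},$$
where convolutions are taken in $x$. The next lemma is the central estimate. In its proof, implied constants do not depend on $R$, $j$, $W$, or $\Omega$.

**Lemma 21 (Gradient Estimate).** *There are constants $R_0,K_0$ with the following property. Let $W$ be Borel with values in an interval of length $\Omega$, and suppose that*
$$\sum_{e\in g}p_e\exp(Z_eW(x))\le\exp(\kappa_g)\quad\text{for all moves } g\text{ and all } x\ge\gamma.\tag{6}$$
*Then for all $R\ge R_0$, $j\ge2$, $\ell\in C$, and $x\in O_j$,*
$$\Delta^j\cdot\nabla W_j(\ell,x)\le K_0\,(1+\Omega/R^2).$$

*Proof.* **Step 1: Linear consequences of (6).** Let $\sigma_gW=\kappa_g-\sum_{e\in g}p_eZ_eW$. By (P1) and $c_e\ge1$, there is a constant $\theta\in(0,\frac12]$ with $c_e\ge\theta p_em_e$ for all $e$ and $s$. We claim that for $x\ge\gamma$ and all $j$,
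$$\sigma_gW\ge0,\qquad\sum_ec^j_eZ_eW+\theta\sum_gm^j_g\,\sigma_gW\le O(1).\tag{7}$$
The first inequality follows from Jensen's inequality. For the second, we omit the superscript $j$. A forced move contributes at most $m_g\kappa_g\le\lambda\kappa_g$.

For a proper move, put $\omega_e=c_e-p_em_g$, $M=(1-\theta)m_g$, and $c'_e=Mp_e+\omega_e\ge0$. Then $\sum_{e\in g}\omega_e=0$ and $\sum_{e\in g}c'_e=M$. By Jensen's inequality, (6), and $\log y\le y-1$, its contribution is
$$\sum_{e\in g}c'_eZ_eW\le\sum_{e\in g}c'_e\log\frac{c'_e}{Mp_e}\le\sum_{e\in g}\frac{\omega_e^2}{Mp_e}\lesssim1 .$$
This proves (7). Both inequalities are preserved by averaging over translations, so they hold for $W_j$ on $O_j$.

**Step 2: Derivatives at scale $j$.** For smooth $f$, let
$$Y^jf(x)=\sum_em^j_e\,|f(\ell'_e,x)-f(\ell_e,x)|+\sum_gm_g^j\,|\mu_g\cdot\nabla f(\ell_g,x)|.$$
Let $X_j=\sup_{O_j}Y^jW_j$, and for $j\ge1$ let $E_j=X_{j-1}/R+\Omega/R^2$. Clearly $X_0\lesssim\Omega$.

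Let $j\ge1$ and write $\partial_i=B_i^j\,\partial/\partial x_i$. Then $\|\partial_i\rho_j\|_{L^1}\lesssim1/R$ and $\|\partial_i\partial_k\rho_j\|_{L^1}\lesssim1/R^2$. Since $W_j=W_{j-1}*\rho_j$, we get
$$|\partial_iW_j|\lesssim\Omega/R,\qquad|\partial_i\partial_kW_j|\lesssim\Omega/R^2.\tag{8}$$

Assume that $R$ exceeds all entries of all $|\tilde u_e|$. Let $x\in O_j$, and let $x'$ lie on a segment from $x$ to some $x+\tilde u_e$. Then $x'+[-RB^j,RB^j]\subseteq O_{j-1}$. The expression $Y^j$ is a sum of absolute values of translation-invariant linear terms, and $Y^j\lesssim Y^{j-1}$. Putting the derivatives on $\rho_j$ therefore gives
$$Y^j(\partial_iW_j)(x')+Y^j(\partial_i\partial_kW_j)(x')\lesssim X_{j-1}/R.\tag{9}$$

Let $H(\ell)$ be the Hessian of $W_j(\ell,\cdot)$ at $x'$. Then $B_i^jH_i=\nabla\partial_iW_j(\cdot,x')$. By (8) and (9), $\Phi(B^j_iH_i)\lesssim E_j$ at scale $j$. So Lemma 20(c) yields
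$$m_e^j\,|\tilde u_e^\top H(\ell_e)\tilde u_e|\lesssim E_j.\tag{10}$$

**Step 3: Taylor expansion.** Fix $x\in O_j$, and put $h(\ell)=W_j(\ell,x)$ and $a(\ell)=\nabla W_j(\ell,x)$. We split
$$Z_eW_j(x)=\big[W_j(\ell'_e,x+\tilde u_e)-W_j(\ell_e,x+\tilde u_e)\big]+\big[W_j(\ell_e,x+\tilde u_e)-W_j(\ell_e,x)\big].$$
By (9) and $B^j\ge\mathbf 1$, the first bracket is $h[e]+O(E_j/m_e^j)$. By (10), the second is $a(\ell_e)\cdot\tilde u_e+O(E_j/m_e^j)$. Hence
$$Z_eW_j(x)=h[e]+a(\ell_e)\cdot\tilde u_e+O(E_j/m^j_e).\tag{11}$$

Insert this into (7). We have $\sum_ec_e^jh[e]=0$, and $J(a)\lesssim E_j$ by (9). So Lemma 20(a) gives, for every $\ell\in C$,
$$\Delta^j\cdot\nabla W_j(\ell,x)+\theta\sum_gm_g^j\,\sigma_gW_j(x)\le O(1+E_j).\tag{12}$$

**Step 4: Induction over the scales.** Put $A_j=1+\Omega/R+X_{j-1}/R$. By (P2) and (8), $|\Delta^j\cdot\nabla W_j|\lesssim\Omega/R$. As all $\sigma_gW_j(x)$ are non-negative, (12) gives $m_g^j\sigma_gW_j(x)\lesssim A_j$. Together with $m_g^j\kappa_g\lesssim1$ and (11), this yields
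$$m_g^j\,\big|h[g]+a(\ell_g)\cdot\mu_g\big|\lesssim A_j\quad\text{for all } g.$$
For basic moves we have $\mu_g=0$. So (3) gives $m_g^j|h[g]|\lesssim A_j$ for all $g$, and then also $m_g^j|a(\ell_g)\cdot\mu_g|\lesssim A_j$. By Lemma 20(b), $\sum_em_e^j|h[e]|\lesssim A_j$. Therefore
$$X_j\lesssim1+\Omega/R+X_{j-1}/R\qquad(j\ge1).$$

Since $X_0\lesssim\Omega$, we have $X_1\lesssim1+\Omega/R$. If $R_0$ is at least twice the implied constant of the recurrence, induction gives $X_j\lesssim1+\Omega/R$ uniformly for $j\ge1$. So $E_j\lesssim1+\Omega/R^2$ for $j\ge2$, and (12) proves the lemma. ∎

For a monotone supermartingale $V$, let $\tilde V(\ell,x)=V(\ell,x-\pi(\ell))$. Put $\tau=R^2/(2K_0)$.

**Lemma 22 (Harnack Inequality).** *For every $R\ge R_0$ there is an $\eta\in(0,1)$ such that the following holds for all $V$, $j\ge2$, and $\ell\in C$. If $z\ge\gamma+2w_j$ and $z'=z+\tau\Delta^j-2w_j\ge\gamma$, then $\tilde V(\ell,z)\ge\eta\,\tilde V(\ell,z')$.*

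*Proof.* Choose $\eta$ such that $\Omega=\log(1+1/\eta)\ge2K_0\tau+2\log2$. We may assume $v=\tilde V(\ell,z')>0$. Let $\psi(y)=\min(y/v,1)+\eta$ and $W=\log\psi(\tilde V)$. Then $W$ is weakly increasing in $x$, with values in $[\log\eta,\log\eta+\Omega]$.

The function $\psi$ is concave, positive, and weakly increasing. So (6) holds for proper moves by Jensen's inequality, and for forced moves because $\psi(p_ty)\ge p_t\psi(y)$.

The points $x=z-w_j$ and $x'=x+\tau\Delta^j=z'+w_j$ lie in the convex set $O_j$. By monotonicity, $W_j(\ell,x)\le W(\ell,z)$ and $W_j(\ell,x')\ge W(\ell,z')=\log\eta+\Omega$. Integrating Lemma 21 from $x$ to $x'$ gives
$$\log\eta+\Omega-W(\ell,z)\le K_0\tau+\Omega/2 .$$
Hence $W(\ell,z)\ge\log(2\eta)$, which means $\tilde V(\ell,z)\ge\eta v$. ∎

**Proof of Thm. 15.** For $i\in I$, the sizes $B_i^j$ grow geometrically, so $w_{j+1,i}\lesssim RB_i^j$. On the other hand, $\tau\Delta_i^j\gtrsim R^2B_i^j$. So for large $R$,
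$$\tau\Delta_i^j-2w_{j,i}\ge2w_{j+1,i}\qquad\text{for all } i\in I\text{ and all } j.\tag{13}$$

Given $s\ge s_0$, let $k\ge2$ be minimal with $2^ks_0\ge s$. Then $B(s)\lesssim B^k$. Let $K_1$ be a constant that covers $\pi$, all guards, and the updates along any simple path in $C$. Fix $R\ge R_0$, independently of $s$, such that (13) holds and $2w_k\ge B(s)+K_1\mathbf 1$.

Let $z_2=K_2\hat N(s)$ and $z_{j+1}=z_j+\tau\Delta^j-2w_j$. We claim that for a large constant $K_2$ and all large $s$,
$$z_j\ge\gamma+2w_j\qquad(2\le j\le k).$$
For $i\in I$, this follows from (13) by induction. For $i\notin I$, we have $|\Delta_i^j|\lesssim B_i^j\lesssim N_i^j$. So the sum $\sum_{j\le k}(\tau|\Delta_i^j|+2w_{j,i})$ is $O(N_i(s))$ if $N_i$ grows, and $O(k^2)=O(\log^2s)$ otherwise. In both cases it is $O(\hat N_i(s))$, which proves the claim.

Lemma 22 now gives $\tilde V(\ell,z_2)\ge\eta^k\,\tilde V(\ell,z_k)$. Since $z_k\ge B(s)+K_1\mathbf 1$, following a simple path from $\ell$ to $\ell'$ shows $\tilde V(\ell,z_k)\gtrsim V(\ell',B(s))$. As $k=O(\log s)$, the theorem follows. ∎

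**Proof of Thm. 16.** First let all components be bounded. Take a route $C_1,\dots,C_\nu$ that attains $\alpha_i$, and let $B^{(k)}(s)$ be the sizes in its chain $\chi^*(s)$. All their coordinates have growth exponent at least $1$. So Thm. 15 applies to each $C_k$ with $\hat N=B^{(k-1)}$ and a common constant $K$. Moreover, for a small $\beta>0$ and all large $s$,
$$B^{(k)}(s)-U\mathbf 1\ge K\,B^{(k)}(\beta s)\qquad(0\le k\le\nu).$$
Apply Thm. 15 to $C_k$ with $s=\beta^kn$, for $k=1,\dots,\nu$. For large $n$, the transitions between the components are enabled, and each costs a constant factor. Hence there is a $K'$ such that all monotone supermartingales $V$ and all $\ell'\in C_\nu$ satisfy
$$V(\ell_0,n\mathbf 1)\ge n^{-K'}\,V\big(\ell',B^{(\nu)}(\beta^\nu n)\big).$$
Take $V=V_{i,y}$ with $y=\lfloor B_i^{(\nu)}(\beta^\nu n)\rfloor\gtrsim n^{\alpha_i}$. Then the last factor is $1$, which proves the second inequality of (A).

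Now let $C$ be unbounded. For some $\lambda$, its profiles with credit $\mathbf 1$ and slack $\lambda$ form an unbounded set. As $B\le\lambda\mathbf 1+\Delta$, the sum $\sum_ec_e$ is unbounded on this set. For the clock, $\sum_ec_e=\Delta_d\le\lambda B_d$. So we can select a semialgebraic family of profiles with $B_d(s)\ge s$.

For large integers $s$, Thm. 15 gives $V_{d,s}(\ell,K\log^2s\cdot\mathbf 1)\ge s^{-K}$ for all $\ell\in C$. From large initial values, $C$ can be reached with constant probability and constant loss. Choosing $s=\lceil2^{\varepsilon\sqrt n}\rceil$ with a small $\varepsilon>0$ proves (B). ∎

### B.4 Proof for Sect. 6

**Proof of Thm. 17.** For a finite set $\mathcal A$ of non-negative rational square matrices, it is undecidable whether the joint spectral radius $\rho(\mathcal A)$ is at most $1$ [6]. If $\rho(\mathcal A)\le1$, the norms of products grow at most polynomially in their length. Otherwise, some product has spectral radius greater than $1$. For both facts, see [12].

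Let $M$ be a common denominator of all entries. The program has a variable $z$ and vectors $x,y$ of variables. While $z\ge1$, it performs the following round.

1. It decrements $z$, resets $y$, and chooses some $A\in\mathcal A$.
2. It repeatedly picks an $i$ with $x_i\ge M$, subtracts $M$ from $x_i$, and adds the $i$-th column of $MA$ to $y$.
3. It resets $x$ and repeatedly moves a unit from some $y_i\ge1$ to $x_i$.

The result $x'$ of a round satisfies $x'\le Ax$, and the scheduler can achieve $x'\ge A(x-M\mathbf 1)$.

There are at most $n$ rounds. So if $\rho(\mathcal A)\le1$, then sizes and runtime are polynomial, and a compositional bound exists. Otherwise, take a product with spectral radius $\varrho>1$ and a non-negative left eigenvector $v\ne0$ for $\varrho$. Executing this product takes $v\cdot x$ to at least $\varrho\,v\cdot x-O(1)$. From $n\mathbf 1$ with large $n$, the sizes thus become $2^{\Omega(n)}$, and no compositional bound exists. ∎
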